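\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\heading}[1]{\smallskip\par\noindent{\bf #1}}
\newcommand{\claimqed}{\hfill$\diamond$}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\DIM}[1]{\mbox{$#1$-\textup{\textsf{DIM}}}}
\newcommand{\GI}{\textup{\textsf{GI}}}
\newcommand{\cyc}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\fw}[2]{\langle #1\rangle^{\uparrow}_{#2}}
\newcommand{\bw}[2]{\langle #1\rangle^{\downarrow}_{#2}}

\begin{document}

\title{Automorphism Groups of Three-Dimensional Comparability Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 06A07, 05C62, 20B25; Secondary 05C60}

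\begin{abstract}
We prove that every finite group is the automorphism group of a comparability graph of dimension
three, and that isomorphism testing of these graphs is \GI-complete. This confirms a conjecture of
Klav\'ik and Zeman, who obtained both statements in dimension four. Our graphs are bipartite, and the
results hold also for posets of dimension three and height two. Neither of these two parameters can
be lowered.

The construction subdivides the edges of a given graph and adds complete bipartite graphs between
some levels of the subdivision. The added edges keep all symmetries, and they allow three linear
orders to permute the subdivided edges arbitrarily. We also deduce that every finite group is the
automorphism group of a lattice of dimension three.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An object which has to fit into a space of small dimension usually pays for it with its symmetries.
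For finite partial orders, it is known that dimension two leaves room only for very special groups,
while dimension four imposes no restriction. This paper settles the remaining dimension three.

\heading{Automorphism Groups of Graphs.}
Each finite group occurs as the automorphism group $\Aut(X)$ of a finite graph $X$. By a theorem of
Frucht~\cite{frucht}, one can even take $X$ to be $3$-regular. It is then natural to ask which other
restrictions on $X$ are harmless. We use the terminology of Klav\'ik and Zeman~\cite{kz}.

\begin{definition}
A class of finite graphs or posets is \emph{universal} when each finite group is isomorphic to the
automorphism group of one of its members.
\end{definition}

\heading{Graph Isomorphism Problem.}
The algorithmic counterpart of this question is whether a restriction makes it easier to decide if
two graphs are isomorphic. For arbitrary graphs, this can be done in quasipolynomial
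time~\cite{babai}, and no polynomial-time algorithm is known. A problem is \emph{\GI-complete} if it
is polynomial-time equivalent to isomorphism testing of arbitrary graphs.

\heading{Comparability Graphs and Posets.}
A \emph{realizer} of a poset is a family of linear orders whose intersection is the poset, and the
\emph{dimension} is the smallest size of a realizer~\cite{dm}. The \emph{height} is the largest
number of elements in a chain. The \emph{comparability graph} of a poset joins every two distinct
comparable elements. Posets with the same comparability graph have the same dimension~\cite{tms}, and
\DIM{k} denotes the class of comparability graphs of posets of dimension at most $k$.

The members of \DIM{2} are the permutation graphs. Their isomorphism is decidable in polynomial
time~\cite{colbourn}, and their automorphism groups were determined in~\cite{kz}; the class is not
universal. For $k\ge4$, Klav\'ik and Zeman~\cite[Theorem~1.7]{kz} showed that \DIM{k} is universal and
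has a \GI-complete isomorphism problem. As they note, another proof comes from grid intersection
graphs~\cite{cfhw,uehara}. They conjectured the same for $k=3$ \cite[Conjecture~2]{kz}, see
also~\cite{kz2}, and we know of no later progress on this case. We prove the conjecture, with the
smallest possible height.

\begin{theorem}\label{thm:main}
Let $k,\lambda\ge1$. The class of posets of dimension at most $k$ and height at most $\lambda$ is
universal if and only if $k\ge3$ and $\lambda\ge2$. For these values its isomorphism problem is
\GI-complete, even when each input comes with a realizer of size $k$. The same statements hold for
the comparability graphs of these posets.
\end{theorem}

In particular, already the bipartite graphs in \DIM{3} form a universal class. The positive part of
the theorem follows from an encoding which preserves all isomorphisms.

\begin{theorem}\label{thm:encoding}
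Given a graph $X$ with $m$ edges and minimum degree at least three, one can construct in polynomial
time a poset $\Pi_X\supseteq V(X)$ of height two and dimension three with $O(m^2)$ elements,
together with a realizer of size three, so that the following holds. Let $Y_X$ be the comparability
graph of $\Pi_X$. For any two such graphs $X$ and $X'$, the isomorphisms $Y_X\to Y_{X'}$ are exactly
the isomorphisms $\Pi_X\to\Pi_{X'}$, and restriction to $V(X)$ maps them bijectively onto the
isomorphisms $X\to X'$.
\end{theorem}

The four-dimensional graphs of~\cite{kz} are subdivisions of $X$. Such subdivisions cannot work in
dimension three, since by Schnyder's theorem~\cite{schnyder} the vertex--edge incidence poset of a
graph has dimension at most three only if the graph is planar. The reductions showing that dimension
three is \textsf{NP}-hard to recognize~\cite{yannakakis,fmp} depend on a labeling or on a plane
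embedding of the input, so they need not keep its symmetries.

We also start from a subdivision, and we lower its dimension by \emph{adding} edges. They form
complete bipartite graphs between whole levels of the subdivision, so no automorphism is lost. Each of
these complete bipartite graphs lets the realizer reorder the subdivided edges in one of many ways,
and the choice leaves no trace in the poset. Geometrically, this gadget is a relative of the
\emph{rotor} of Felsner, Musta\c{t}\u{a} and Pergel~\cite{fmp}, which is a single comparable pair with
six ports where paths can be attached. Here the pair is replaced by a complete bipartite graph, and
different paths use different ports.

\heading{Lattices.}
Birkhoff~\cite{birkhoff} proved that finite lattices are universal, and the influence of the dimension
on their automorphism groups was studied by Babai and Duffus~\cite{bd}. Lattices of dimension at most
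two are the planar ones~\cite{bfr}. The threshold for universality is again three.

\begin{theorem}\label{thm:lattices}
Lattices of dimension at most $k$ are universal if and only if $k\ge3$. Already the lattices of
dimension three and height five are universal and have a \GI-complete isomorphism problem.
\end{theorem}

\heading{Related Graph Classes.}
Permutation graphs are both the containment graphs of intervals and the intersection graphs of linear
functions on $[0,1]$. Our result applies to the next step in each of these two directions.

\begin{corollary}\label{cor:geometric}
Each of the following classes is universal and has a \GI-complete isomorphism problem:
\begin{enumerate}
\item[\rm(i)] bipartite containment graphs of homothetic triangles in the plane;
\item[\rm(ii)] intersection graphs of continuous functions on $[0,1]$ which are linear on
$[0,\frac12]$ and on $[\frac12,1]$.
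\end{enumerate}
\end{corollary}

\heading{Outline.}
Section~\ref{sec:prelim} gives a criterion for dimension three and deals with dimension two. The
gadget and the way its copies are joined are the subject of Section~\ref{sec:wires}.
Theorems~\ref{thm:main} and~\ref{thm:encoding} and Corollary~\ref{cor:geometric} are proved in
Section~\ref{sec:posets}, and Theorem~\ref{thm:lattices} in Section~\ref{sec:lattices}. In
Section~\ref{sec:wl}, we show that no fixed level of the Weisfeiler--Leman algorithm decides
isomorphism in \DIM{3}. Section~\ref{sec:open} lists some questions which remain.

\section{Preliminaries}\label{sec:prelim}

All graphs and posets are finite, and graphs are simple. We write a linear order as a word which lists
its elements from the smallest to the largest. A \emph{factor} of a word is a possibly empty
contiguous subword.

\subsection{Closed Sets}
It is convenient to order only the minimal elements of a poset, as is usual for incidence
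posets~\cite{schnyder}. Fix a triple $(L_1,L_2,L_3)$ of linear orders of a set $W$ of \emph{points}. A
point \emph{follows} a set $F\subseteq W$ in $L_i$ if it comes after all points of $F$ in $L_i$. We
call $F$ \emph{closed} if each point of $W\setminus F$ follows $F$ in at least one of the three
orders.

\begin{lemma}\label{lem:closed}
An intersection of closed sets is closed. Any family of closed sets, ordered by inclusion, has a
realizer of size three, computable in polynomial time from the family and the triple.
\end{lemma}

\begin{proof}
A point which follows a set also follows all its subsets. This gives the first statement.

Let $f_i(F)\ge 1$ be the position of the last point of $F$ in $L_i$, and put $f_i(\emptyset)=0$. If
$F\subseteq F'$, then $f_i(F)\le f_i(F')$ for all $i$. If $F\not\subseteq F'$ and $F'$ is closed, then
a point of $F\setminus F'$ follows $F'$ in some $L_i$, so $f_i(F)>f_i(F')$. For $i=1,2,3$, sort the
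family by $f_i$ and break ties by the lexicographic order of $(f_1,f_2,f_3)$. The three resulting
orders form a realizer.
\end{proof}

\subsection{Dimension Two}
The negative parts of our theorems are easy consequences of known results. We use Gallai's modular
decomposition~\cite{gallai}, see also~\cite[Section~6]{kz}. It is a rooted tree of vertex sets of a
graph $X$, invariant under $\Aut(X)$, with the root $V(X)$ and with the singletons as leaves. Every
node $M$ is a module, i.e., all vertices of $M$ have the same neighbors outside $M$. The children of
an inner node partition it, and the quotient graph on them is complete, edgeless or prime. If $X$ is
the comparability graph of a poset, then each element outside a node $M$ is above all of $M$, below
all of $M$, or incomparable with all of $M$. We also need that the automorphism group of a prime
permutation graph embeds into $\cyc_2^2$ \cite[Lemma~6.6]{kz}.

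\begin{lemma}\label{lem:two}
The group $\cyc_3$ is the automorphism group neither of a graph in \DIM{2} nor of a poset of dimension
at most two.
\end{lemma}

\begin{proof}
Let $\pi$ be an automorphism of order three. We find an automorphism of order two. In the modular
decomposition of the graph, or of the comparability graph, take a minimal node $M$ such that
$\pi(M)=M$ and $\pi$ moves a vertex of $M$. By minimality, $\pi$ moves some child $M'$ of $M$, so it
induces an automorphism of order three of the quotient graph of $M$. This quotient is a permutation
graph, hence it is not prime. In the case of a poset it is not complete either, since $\pi$ cannot
permute a finite chain of children non-trivially. Therefore the map which equals $\pi$ on $M'$,
$\pi^{-1}$ on $\pi(M')$ and the identity elsewhere is an automorphism. Its order is two.
\end{proof}

\section{Permuting Wires in Dimension Three}\label{sec:wires}

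This section contains the main technique. Let $H$ be a non-empty finite set whose elements are called
\emph{wires}. We build a set system, depending only on $H$, in which the wires run in parallel from
one end to the other. We show that its sets can be made closed while the orders of the wires at the
two ends are prescribed independently.

\subsection{Moves}
A \emph{move} splits an ordering $w$ of $H$ into three factors, $w=ABC$, and replaces it by $CBA$. The
order inside each factor is kept, and the factors may be empty.

\begin{lemma}\label{lem:moves}
Any ordering $w$ of $H$ can be changed into any other ordering $w'$ by exactly $2|H|$ moves.
\end{lemma}

\begin{proof}
Suppose that the current ordering is $UZhZ'$, where $Uh$ is a prefix of $w'$ and $h\in H$. The move
with the factors $U$, $Z$, $hZ'$ gives $hZ'ZU$. A second move, with the first factor $hZ'Z$ and the
empty middle factor, gives $UhZ'Z$. We start with $U$ empty and repeat this $|H|$ times.
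\end{proof}

\subsection{The Gadget}
The \emph{gadget} has five points $p_h,q_h,r_h,s_h,t_h$ for each $h\in H$. We put $P=\{p_h:h\in H\}$
and define $Q,R,S,T$ in the same way. The \emph{sets of the gadget} are
\begin{equation}\label{eq:sets}
\alpha_h=\{p_h,q_h\},\qquad \beta_h=\{q_h,r_h\},\qquad \gamma_h=\{r_h,s_h\},\qquad
\delta_h=\{s_h,t_h\}\cup Q,\qquad h\in H.
\end{equation}
So each wire is a path from $P$ to $T$, and different wires interact only because every $\delta_h$
contains the whole of $Q$.

A triple $(L_1,L_2,L_3)$ \emph{carries} an ordering $w$ of $H$ \emph{on $P$} if the points $p_h$ appear
according to $w$ in $L_3$, and according to the reverse of $w$ in both $L_1$ and $L_2$. The same term
is used for $T$.

\begin{lemma}\label{lem:gadget}
Let $w'$ arise from $w$ by one move. There is a triple of linear orders of the points of the gadget
such that
\begin{enumerate}
\item[\rm(a)] $P$ is an initial segment of $L_1$, and $T$ is an initial segment of $L_2$;
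\item[\rm(b)] the triple carries $w$ on $P$ and $w'$ on $T$;
\item[\rm(c)] all sets of the gadget are closed.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w=ABC$ and $w'=CBA$. For a word $Z=h_1\dots h_n$ we write
$$\fw{xy}{Z}=x_{h_1}y_{h_1}\,x_{h_2}y_{h_2}\cdots x_{h_n}y_{h_n},\qquad
  \bw{xy}{Z}=x_{h_n}y_{h_n}\cdots x_{h_2}y_{h_2}\,x_{h_1}y_{h_1},$$
and similarly with one or three letters in place of $xy$. The three orders are
\begin{align*}
L_1&=\bw{p}{w}\ \bw{rs}{A}\ \fw{q}{A}\ \fw{qr}{B}\ \fw{q}{C}\ \bw{t}{A}\ \bw{st}{B}\ \bw{st}{C}\
     \fw{r}{C},\\
L_2&=\bw{t}{w'}\ \bw{pqr}{C}\ \bw{pq}{B}\ \bw{pq}{A}\ \bw{s}{A}\ \fw{s}{C}\ \fw{s}{B}\ \fw{r}{A}\
     \bw{r}{B},\\
L_3&=\fw{rs}{B}\ \bw{rs}{C}\ \fw{q}{C}\ \bw{q}{B}\ \bw{qr}{A}\ \fw{t}{C}\ \fw{t}{B}\ \fw{st}{A}\
     \fw{p}{w}.
\end{align*}
Each word contains each point exactly once, and (a) is visible. On $P$, the orders restrict to
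$\bw{p}{w}$, $\bw{p}{w}$ and $\fw{p}{w}$. On $T$, they restrict to $\bw{t}{w'}$, $\bw{t}{w'}$ and
$\fw{t}{w'}$. This is (b).

For (c), fix $h\in H$. Let $P_A=\{p_g:g\in A\}$, and define $P_B$ and $P_C$ likewise. Let $P^-$,
respectively $P^+$, consist of the points $p_g$ such that $g$ lies in the same one of $A,B,C$ as $h$
and comes before, respectively after, $h$ in it. We use the same notation for $Q,R,S,T$. The table
below has a row for each of the four sets and each of the three factors which may contain $h$. An
entry names the last point of the set in the given order and then, after a colon, lists some points
which come later.

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{cc|l|l|l}
set & $h\in$ & in $L_1$ & in $L_2$ & in $L_3$\\ \hline
$\alpha_h$ & $A$ & $q_h\colon Q^+,Q_B,Q_C,R_C,T$ & $q_h\colon P^-,Q^-,R_A,R_B,S$
  & $p_h\colon P^+,P_B,P_C$\\
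$\alpha_h$ & $B$ & $q_h\colon Q^+,Q_C,R_C,T$ & $q_h\colon P^-,P_A,Q^-,Q_A,R_A,R_B,S$
  & $p_h\colon P^+,P_C$\\
$\alpha_h$ & $C$ & $q_h\colon Q^+,R_C,T$ & $q_h\colon P^-,P_A,P_B,Q^-,Q_A,Q_B,R_A,R_B,S$
  & $p_h\colon P^+$\\ \hline
$\beta_h$ & $A$ & $q_h\colon Q^+,Q_B,Q_C,R_B,R_C,S_B,S_C$ & $r_h\colon R^+$
  & $r_h\colon P,Q^-,R^-,S_A,T$\\
$\beta_h$ & $B$ & $r_h\colon Q^+,Q_C,R^+,R_C,S_B,S_C$ & $r_h\colon R^-$
  & $q_h\colon P,Q^-,Q_A,R_A,S_A,T$\\
$\beta_h$ & $C$ & $r_h\colon R^+$ & $r_h\colon Q^-,Q_A,Q_B,R^-,R_A,R_B,S$
  & $q_h\colon P,Q^+,T$\\ \hline
$\gamma_h$ & $A$ & $s_h\colon Q,R^-,R_B,R_C,S^-,S_B,S_C,T$ & $r_h\colon R^+$
  & $s_h\colon P,S^+$\\
$\gamma_h$ & $B$ & $s_h\colon R_C,S^-,S_C$ & $r_h\colon R^-$
  & $s_h\colon P,Q,R^+,R_A,S^+,S_A,T$\\
$\gamma_h$ & $C$ & $r_h\colon R^+$ & $s_h\colon R_A,R_B,S^+,S_B$
  & $s_h\colon P,Q,R^-,S^-,S_A,T$\\ \hline
$\delta_h$ & $A$ & $t_h\colon R_C,S_B,S_C,T^-,T_B,T_C$ & $s_h\colon R_A,R_B,S^-$
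  & $t_h\colon P,S^+,T^+$\\
$\delta_h$ & $B$ & $t_h\colon R_C,S^-,S_C,T^-,T_C$ & $s_h\colon R_A,R_B,S^+$
  & $t_h\colon P,S_A,T^+,T_A$\\
$\delta_h$ & $C$ & $t_h\colon R_C,S^-,T^-$ & $s_h\colon R_A,R_B,S^+,S_B$
  & $t_h\colon P,S_A,T^+,T_A,T_B$
\end{tabular}
\end{center}

Every entry is read directly from the corresponding word. In each row, the three lists partition the
points outside the set. Hence all the sets are closed.
\end{proof}

\subsection{Chains of Gadgets}
Put $\ell=2|H|$. The \emph{chain} consists of $\ell$ copies of the gadget, distinguished by
superscripts $j=1,\dots,\ell$, in which we identify $t^j_h=p^{j+1}_h$ for all $h\in H$ and $j<\ell$.
Let $W^j$ be the set of points of the $j$-th copy, and let $W=W^1\cup\dots\cup W^\ell$.

\begin{lemma}\label{lem:chain}
For any two orderings $w$ and $w'$ of $H$, there is a triple of linear orders of $W$ for which the
following sets are closed:
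\begin{itemize}
\item the sets of all $\ell$ gadgets;
\item the set $\{p^1_h:h\in Z\}$ for each factor $Z$ of $w$;
\item the set $\{t^\ell_h:h\in Z\}$ for each factor $Z$ of $w'$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:moves} gives orderings $w=w_0,w_1,\dots,w_\ell=w'$, each obtained from the previous one
by a move. Let $(L_1^j,L_2^j,L_3^j)$ be the triple on $W^j$ given by Lemma~\ref{lem:gadget} for the
move from $w_{j-1}$ to $w_j$. Both the $j$-th and the $(j+1)$-th triple carry $w_j$ on $T^j=P^{j+1}$.
So $L_i^j$ and $L_i^{j+1}$ agree on their common points, for $i=1,2,3$.

Writing $L-F$ for the word $L$ with the points of $F$ deleted, we define
\begin{align*}
L_1&=L_1^1\ (L_1^2-P^2)\ \cdots\ (L_1^\ell-P^\ell),\\
L_2&=L_2^\ell\ (L_2^{\ell-1}-T^{\ell-1})\ \cdots\ (L_2^1-T^1).
\end{align*}
The order $L_3$ is built inductively, starting with $L_3^1$. The order already built on
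$W^1\cup\dots\cup W^{j-1}$ shares with $L_3^j$ only the points of $P^j$, and agrees with it on them.
We insert the other points of $W^j$, in the order of $L_3^j$, into the corresponding gaps before,
between and after the points of $P^j$.

\medskip\noindent\emph{Claim 1: The restriction of $L_i$ to $W^j$ is $L_i^j$.}
For $L_3$ this holds by construction. For $L_1$ it is clear when $j=1$. When $j>1$, the points of
$P^j=T^{j-1}$ lie in the $(j-1)$-th part of $L_1$, in the same order as in $L_1^j$. They thus precede
the rest of $W^j$, as they do in $L_1^j$ by Lemma~\ref{lem:gadget}(a). The argument for $L_2$ is
symmetric.\claimqed

\medskip\noindent\emph{Claim 2: Every set $F$ of the $j$-th gadget is closed.}
A point of $W^j\setminus F$ follows $F$ in some order by Claim~1 and Lemma~\ref{lem:gadget}(c). A
point outside $W^j$ belongs either to a later gadget, and then it follows $W^j$ in $L_1$, or to an
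earlier gadget, and then it follows $W^j$ in $L_2$.\claimqed

\medskip\noindent\emph{Claim 3: The sets given by factors are closed.}
Let $F=\{p_h^1:h\in Z\}$ for a non-empty factor $Z$ of $w$; the empty set is trivially closed. The
word $L_1$ begins with $P^1$, arranged by the reverse of $w$. So in $L_1$ the set $F$ is followed by
all points outside $P^1$ and by all $p_g^1$ with $g$ before $Z$ in $w$. The points $p_g^1$ with $g$
after $Z$ follow $F$ in $L_3$. For factors of $w'$ we argue in the same way with $L_2$ and
$L_3$.\claimqed
\end{proof}

\section{Automorphism Groups of Three-Dimensional Posets}\label{sec:posets}

We now apply the chain with the half-edges of a graph as wires. At one end they are grouped by
vertices, and at the other end by edges.

\heading{The Construction.}
Let $X$ be a graph with $m$ edges and minimum degree at least three. Let $H$ be the set of its
\emph{half-edges}, i.e., pairs $(v,e)$ with $v\in e\in E(X)$. Thus $|H|=2m$ and $\ell=4m$.

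Let $X^*$ arise from $X$ by replacing every edge with a path of length $16\ell+4$. For
$0\le i\le8\ell+2$, the \emph{level} $V_i$ consists of the vertices of $X^*$ at distance $i$ from
$V(X)$. So $V_0=V(X)$, the last level consists of the midpoints of the paths, and each other level has
one vertex for each half-edge. We define
\begin{equation}\label{eq:construction}
V(Y_X)=V(X^*),\qquad
E(Y_X)=E(X^*)\cup\bigl\{xy: x\in V_{8j-5},\ y\in V_{8j},\ 1\le j\le\ell\bigr\}.
\end{equation}
Every edge joins an odd level to an even level. Declaring its end in the odd level to be the smaller
one, we get a poset $\Pi_X$ of height two with the comparability graph $Y_X$. It has
$|V(X)|+2m(8\ell+1)+m=O(m^2)$ elements.

\begin{lemma}\label{lem:iso}
Restriction to $V(X)$ is a bijection from the isomorphisms $Y_X\to Y_{X'}$ onto the isomorphisms
$X\to X'$. Every isomorphism $Y_X\to Y_{X'}$ preserves the levels.
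\end{lemma}

\begin{proof}
In $Y_X$, the vertices of the levels $V_{8j-5}$ and $V_{8j}$, where $1\le j\le\ell$, have degree
$2m+2$. The vertices of $V(X)$ have degree at most $m$, and all other vertices have degree two. No two
of the levels of degree $2m+2$ are consecutive. Hence the edges added in~\eqref{eq:construction} are
exactly those with both ends of maximum degree.

It follows that an isomorphism $\varphi\colon Y_X\to Y_{X'}$ is also an isomorphism $X^*\to (X')^*$.
The vertices of degree at least three in $X^*$ are those of $V(X)$. So $\varphi$ maps $V(X)$ onto
$V(X')$, preserves the levels, and maps the paths replacing edges onto such paths. Its restriction to
$V(X)$ is therefore an isomorphism $X\to X'$, and this restriction determines $\varphi$.

Conversely, an isomorphism $X\to X'$ extends to an isomorphism $X^*\to(X')^*$. The extension preserves
the levels, and so it preserves the added edges.
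\end{proof}

\heading{The Neighborhoods.}
We identify the vertices of the odd levels with the points $W$ of the chain. For $1\le j\le\ell$, the
vertices of the half-edge $h$ in the levels $8j-7$, $8j-5$, $8j-3$, $8j-1$ and $8j+1$ are
$p_h^j$, $q_h^j$, $r_h^j$, $s_h^j$ and $t_h^j$, respectively. Then its vertices in the levels $8j-6$,
$8j-4$, $8j-2$ and $8j$ have the neighborhoods $\alpha_h^j$, $\beta_h^j$, $\gamma_h^j$ and
$\delta_h^j$ in $Y_X$. A vertex $v\in V(X)$ and the midpoint of an edge $e=uv$ have the neighborhoods
$$F_v=\bigl\{p^1_{(v,e')}: v\in e'\in E(X)\bigr\}\qquad\text{and}\qquad
  F_e=\bigl\{t^\ell_{(u,e)},t^\ell_{(v,e)}\bigr\}.$$
Let $\calF$ be the family of all these neighborhoods of vertices in even levels.

\begin{lemma}\label{lem:meets}
The neighborhoods of two distinct vertices in even levels share at most one point, except that
$\delta_g^j\cap\delta_h^j=Q^j$ for $g\ne h$. None of them contains another, and each singleton of $W$
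is an intersection of two of them.
\end{lemma}

\begin{proof}
If neither set is of type $\delta$, both are neighborhoods in $X^*$, which has no cycle of length
four. Sets of type $\delta$ from different gadgets are disjoint. Finally, $\delta_h^j$ consists of
$Q^j$ and the two points $s_h^j$ and $t_h^j$. A set of another type meets at most one of $Q^j$, $S^j$
and $T^j$, and it has at most one point in $Q^j$. This proves the first statement.

The second one follows because every set in $\calF$ has at least two points and $\delta_h^j\ne Q^j$.
For the third one, the two neighbors of a point $x$ in $X^*$ lie in different levels, so their
neighborhoods intersect exactly in $\{x\}$.
\end{proof}

\begin{lemma}\label{lem:dim}
There is a triple of linear orders of $W$ for which all sets in $\calF$ are closed. The poset $\Pi_X$
has dimension three.
\end{lemma}

\begin{proof}
Choose an ordering $w$ of $H$ in which the half-edges at each vertex are consecutive, and an ordering
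$w'$ in which the two half-edges of each edge are consecutive. Lemma~\ref{lem:chain} gives the
required triple.

By Lemma~\ref{lem:meets}, the poset $\Pi_X$ is isomorphic to the inclusion order on the sets of
$\calF$ and the singletons of $W$. The singletons are intersections of closed sets, so
Lemma~\ref{lem:closed} gives a realizer of size three. On the other hand, the points $q_h^1$, $r_h^1$,
$s_h^1$ and the sets $\beta_h^1$, $\gamma_h^1$, $\delta_h^1$ induce the six-element crown, which has
dimension three~\cite{dm}.
\end{proof}

\heading{Universality and \GI-completeness.}
It remains to put the lemmas together.

\begin{proof}[Proof of Theorem~\ref{thm:encoding}]
The dimension is given by Lemma~\ref{lem:dim}. The moves, the three orders and the realizer are all
obtained by explicit polynomial-time procedures. An isomorphism of posets is an isomorphism of their
comparability graphs. Conversely, an isomorphism $Y_X\to Y_{X'}$ preserves the levels by
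Lemma~\ref{lem:iso}, so it preserves the order. The same lemma gives the bijection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k\le2$ or $\lambda=1$, all posets in the class have dimension at most two, and
Lemma~\ref{lem:two} applies. Let $k\ge3$ and $\lambda\ge2$. For a finite group $G$, Frucht's
theorem~\cite{frucht} gives a $3$-regular graph $X$ with $\Aut(X)\cong G$. By
Theorem~\ref{thm:encoding},
$$\Aut(\Pi_X)=\Aut(Y_X)\cong\Aut(X)\cong G.$$

Next, take any two non-empty graphs. Add to each of them three new vertices adjacent to all other
vertices, and call the results $X$ and $X'$. This only adds three isolated vertices to the
complements, so $X\cong X'$ if and only if the original graphs are isomorphic. Both $X$ and $X'$ have
minimum degree at least three. By Theorem~\ref{thm:encoding}, each of $\Pi_X\cong\Pi_{X'}$ and
$Y_X\cong Y_{X'}$ is equivalent to $X\cong X'$, and realizers are produced along the way. For $k>3$ we
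repeat one of their orders. In the other direction, posets are directed graphs, and isomorphism of
directed graphs is well known to reduce to that of graphs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geometric}]
We use the standard representations from~\cite{fmp} and~\cite{gru}. Let $a_1,a_2,a_3\ge1$ be the
positions of an element of $\Pi_X$ in the three orders of a realizer. For (i), represent it by the
triangle $\{x\in\mathbb R^3: x_1+x_2+x_3=0,\ x_i\le a_i\text{ for all }i\}$. These triangles are
homothetic and their inclusion order is $\Pi_X$, so their containment graph is $Y_X$. For (ii), use
the function with the values $a_1,a_2,a_3$ at $0,\frac12,1$. Two such functions are disjoint exactly
when the elements are comparable. Their intersection graph is thus the complement of $Y_X$, and
complementation does not change isomorphisms. We conclude as in the proof of Theorem~\ref{thm:main}.
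\end{proof}

\section{Automorphism Groups of Lattices}\label{sec:lattices}

Since closed sets are closed under intersection, the same three orders realize a lattice containing
$\Pi_X$. Let $\Lambda_X$ consist of $W$ and of all intersections of members of $\calF$, ordered by
inclusion. It has a largest element and all meets, so it is a lattice.

\begin{proof}[Proof of Theorem~\ref{thm:lattices}]
For $k\le2$ we use Lemma~\ref{lem:two}. By Lemma~\ref{lem:meets},
$$\Lambda_X=\{\emptyset\}\cup\bigl\{\{x\}:x\in W\bigr\}\cup\{Q^1,\dots,Q^\ell\}\cup\calF\cup\{W\}.$$
So $\Lambda_X$ can be constructed in polynomial time. Its height is five, attained by the chain
$\emptyset\subset\{q_h^j\}\subset Q^j\subset\delta_h^j\subset W$. Its atoms are the singletons and its
coatoms are the members of $\calF$, and together they form a copy of $\Pi_X$. All its members are
closed for the triple of Lemma~\ref{lem:dim}. By Lemmas~\ref{lem:closed} and~\ref{lem:dim}, its
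dimension is three.

An isomorphism $\Lambda_X\to\Lambda_{X'}$ preserves atoms and coatoms, so it restricts to an
isomorphism $\Pi_X\to\Pi_{X'}$. It is determined by this restriction, since every element is a join of
atoms. Conversely, an isomorphism $\Pi_X\to\Pi_{X'}$ is given by a bijection of the points which maps
$\calF$ onto the corresponding family for $X'$. Such a bijection preserves intersections, so it
extends to the lattices. Hence the isomorphisms $\Lambda_X\to\Lambda_{X'}$ correspond bijectively to
the isomorphisms $X\to X'$, compatibly with composition. Universality and \GI-completeness follow as
in the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Algorithms for Testing Isomorphism}\label{sec:wl}

The $18$-dimensional Weisfeiler--Leman algorithm decides isomorphism of graphs in
\DIM{2}~\cite{ggp}. Our construction shows, without any complexity assumption, that nothing similar
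holds for \DIM{3}.

We use the \emph{bijective game} on two graphs with $c$ pairs of pebbles. In each round, Spoiler lifts
a pair, Duplicator chooses a bijection between the vertex sets, and Spoiler places the pair on a
vertex and its image. Duplicator wins if the pebbles always define a partial isomorphism. For
$c\ge3$, she wins if and only if the $(c-1)$-dimensional Weisfeiler--Leman algorithm does not
distinguish the graphs~\cite{cfi,hella}. For every $c$, she wins on some pair of non-isomorphic
graphs~\cite{cfi}.

\begin{corollary}
For every $k\ge2$, there are two non-isomorphic bipartite graphs in \DIM{3} which the $k$-dimensional
Weisfeiler--Leman algorithm does not distinguish.
\end{corollary}

\begin{proof}
Let $c=k+1$, and take non-isomorphic graphs $X$ and $X'$ on which Duplicator wins with $2c$ pairs. We
may assume that their minimum degrees are at least three, since she still wins after three vertices
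adjacent to everything are added to both. The graphs have equally many edges, so $Y_X$ and $Y_{X'}$
have equally many levels. By Lemma~\ref{lem:iso}, $Y_X\not\cong Y_{X'}$.

Give a vertex $v\in V_0$ the name $(v,v)$. Give the name $(v,u)$ to each inner vertex of the path
replacing $vu$ which is at least as close to $v$ as to $u$; so a midpoint has two names. Equality and
adjacency of two vertices of $Y_X$ depend only on their levels and on the equalities among the entries
of their names. It is therefore enough for Duplicator to keep paired pebbles in equal levels, with
names that form a winning position on $X$ and $X'$.

When a pair is lifted, two pairs become free on $X$ and $X'$. Two rounds of her strategy give a
bijection $\varphi\colon V(X)^2\to V(X')^2$ such that pebbling any ordered pair and its image keeps
the position winning. In particular, $\varphi$ preserves equality and adjacency of the two entries, so
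it induces a bijection on every level but the last. On ordered pairs of adjacent vertices, $\varphi$
defines a $2$-regular bipartite multigraph between $E(X)$ and $E(X')$. A perfect matching of it gives
a bijection on the last level, together with suitable names. Thus Duplicator wins on $Y_X$ and
$Y_{X'}$ with $c$ pairs.
\end{proof}

\section{Open Problems}\label{sec:open}

The graphs $Y_X$ contain large complete bipartite subgraphs, while the four-dimensional graphs
of~\cite{kz} have no cycle of length four. We do not know whether this difference is forced.

\begin{problem}
Is there an integer $t$ such that the graphs in \DIM{3} with no subgraph $K_{t,t}$ form a universal
class?
\end{problem}

Without a bound on the dimension, every finite group is the automorphism group of a poset of height
two with at most four orbits~\cite{ghz}. The number of orbits of $\Pi_X$ grows with the size of $X$.

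\begin{problem}
Can every finite group be realized by a poset of dimension three with a bounded number of orbits?
\end{problem}

Finally, the length of our chain is proportional to the number of wires, so the construction applies
only to finite graphs.

\begin{problem}
Is every countable group the automorphism group of a possibly infinite poset of dimension three?
\end{problem}

\end{document}
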